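# A short proof of Kac's spectral gap conjecture for hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlen, Carvalho and Loss proved that the three-dimensional Kac process with collision rates $|v_i-v_j|^\alpha$, $0\le\alpha\le2$, has a spectral gap bounded below uniformly in the number of particles. We give a short, self-contained proof of the full theorem, with an explicit constant. It needs no diagonalization of the correlation operator, no compactness argument, and no previously known many-particle gap.

## 1. The result

For $N\ge2$ let
$$V=\Big\{v\in(\mathbb R^3)^N:\sum_i v_i=0\Big\},\qquad \mathcal S_N=\Big\{v\in V:\sum_i|v_i|^2=N\Big\}.$$
The expectation $\mathbb E$ and the $L^2$ norm $\|\cdot\|$ refer to the uniform probability measure on the sphere $\mathcal S_N$. Call a real function $f$ *normalized* if $\mathbb Ef=0$ and $\|f\|=1$. No permutation symmetry is assumed.

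Put $r_{ij}=|v_i-v_j|$. For $\sigma\in S^2$, let $R_{ij,\sigma}v$ be obtained from $v$ by replacing $v_i,v_j$ with $\frac12(v_i+v_j\pm r_{ij}\sigma)$. Let $b\ge0$ satisfy $\frac12\int_{-1}^1b(t)\,dt=1$. The Dirichlet form of the Kac process is
$$\mathcal E(f)=\frac1{N-1}\sum_{i<j}\mathbb E\int_{S^2}r_{ij}^\alpha\; b\Big(\sigma\cdot\frac{v_i-v_j}{r_{ij}}\Big)\big[f(v)-f(R_{ij,\sigma}v)\big]^2\,d\sigma,$$
where $d\sigma$ is the uniform probability measure. The spectral gap $\Delta_{N,\alpha,b}$ is the infimum of $\mathcal E(f)$ over normalized $f$. Hard spheres correspond to $\alpha=1$ and $b\equiv1$.

**Theorem.** *For all $N\ge2$, all $\alpha\in[0,2]$ and all $b$ as above,*
$$\Delta_{N,\alpha,b}\ge10^{-30}\,\gamma_b>0,\qquad\text{where}\quad \gamma_b=\frac14\int_{-1}^1(1-t^2)\,b(t)\,dt .$$

The constant is crude, and we make no attempt to optimize it.

### Previous work

The problem goes back to Kac [11]. For one-dimensional velocities and constant rates, Janvresse [10] proved a uniform gap, and Carlen, Carvalho and Loss [4] computed it by an induction on $N$. The three-dimensional model with $\alpha=0$ was treated in [4], and its exact gap was found by Carlen, Geronimo and Loss [7]. Caputo [3] gave a short argument for constant rates. In three dimensions it takes the four-particle gap from [7] as input.

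For $\alpha>0$ the rates are not bounded below. After treating a one-dimensional model in [5], Carlen, Carvalho and Loss [6, Theorem 1.1] proved the uniform gap above for continuous even $b$, with a constant that they did not evaluate. I know of no other proof. Carlen, Posta and Tóth [8] have since adapted the same method to an energy exchange model.

### What is new

The contribution is the proof. We keep the induction on $N$ from [4–6], and rederive it in Section 6. Most of [6] is spent on the estimates that start and close this induction. We replace them with three elementary lemmas.

- **Lemma 1** starts the induction by writing orthogonal maps as products of collisions. It replaces the essential-spectrum argument of [6], and it is quantitative for every $N$, including $N=3$.
- **Lemma 2** bounds correlations by a first-order expansion of the two-particle density, in which the linear term has a favorable sign. It replaces the Jacobi polynomial analysis that [6] imports from [7].
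- **Lemma 3** handles the degenerate rates by applying Lemma 2 twice, once with $N$ particles and once with $N-1$. It replaces the three-part trial function decomposition and the term-by-term estimates in Section 3 and Appendix A of [6].

Some of the underlying ideas have precedents. Bounding a gap through short words in a group is in the spirit of Diaconis and Saloff-Coste [9] and Shalom [12]. Auxiliary collisions were used to bypass vanishing rates by Baranger and Mouhot [1]. Caputo [2] estimated correlation operators by expanding densities, using local limit theorems. No result of these papers is used below.

## 2. Preliminaries

### Collisions

An *$(i,j)$-collision* is a linear map of $V$ that fixes $v_i+v_j$ and all $v_k$ with $k\ne i,j$, and applies a given element of $O(3)$ to $v_i-v_j$. These maps form a subgroup of the orthogonal group $O(V)$. They can move $v_i$ to any point of the sphere with diameter $[v_i,v_j]$.

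Averaging over this subgroup gives the orthogonal projection
$$E_{ij}f(v)=\int_{S^2} f(R_{ij,\sigma}v)\,d\sigma .$$
It commutes with multiplication by functions of $r_{ij}$. Put $D_{ij}=I-E_{ij}$. When $b\equiv1$,
$$\mathcal E(f)=\frac2{N-1}\sum_{i<j}h_{ij},\qquad h_{ij}=\mathbb E\big[r_{ij}^\alpha(D_{ij}f)^2\big].\tag{1}$$

### Reduction to $b\equiv1$

By the Funk–Hecke formula, the kernel $b(\sigma\cdot\omega)$ acts on spherical harmonics of degree $\ell$ with eigenvalue $\lambda_\ell=\frac12\int_{-1}^1 bL_\ell\,dt$. Here $L_\ell$ is the Legendre polynomial, given by Laplace's formula
$$L_\ell(t)=\frac1\pi\int_0^\pi\big(t+i\sqrt{1-t^2}\cos\theta\big)^\ell d\theta .$$
For $\ell\ge2$ the integrand has modulus at most $t^2+(1-t^2)\cos^2\theta$, so $L_\ell(t)\le(1+t^2)/2$. This bound also holds for $L_1(t)=t$. Hence $1-\lambda_\ell\ge\gamma_b$ for all $\ell\ge1$. Equivalently, for $F\in L^2(S^2)$,
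$$\iint b(\sigma\cdot\omega)[F(\omega)-F(\sigma)]^2\,d\sigma\,d\omega\ \ge\ \gamma_b\iint[F(\omega)-F(\sigma)]^2\,d\sigma\,d\omega .$$
Given the velocities other than $v_i$ and $v_j$, the length $r_{ij}$ is fixed and $\omega=(v_i-v_j)/r_{ij}$ is uniform. Applying the inequality to each pair gives $\Delta_{N,\alpha,b}\ge\gamma_b\Delta_{N,\alpha,1}$.

From now on $b\equiv1$, $\alpha\in[0,2]$ is fixed, and $\Delta_N=\Delta_{N,\alpha,1}$. We must show that $\Delta_N\ge10^{-30}$.

### Freezing one particle

For $N\ge3$ put
$$a=\frac1{N-1},\qquad y_k=\sqrt a\,v_k,\qquad x_k=|y_k|^2 .$$
The space $V$ is the orthogonal sum of $\{v\in V:v_k=0\}$ and the three-dimensional space $\{v:v_j=-av_k\text{ for all }j\neq k\}$. In orthonormal coordinates, the component of $v/\sqrt N$ in the second space is $y_k$.

Thus $y_k$ is distributed as three coordinates of a uniform unit vector in $\mathbb R^{3N-3}$. Its law is
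$$d\nu_N(y)=c_N(1-|y|^2)^p\,dy\quad\text{on }\{|y|<1\},\qquad p=\frac{3N-8}2,$$
and
$$0\le x_k\le1,\qquad\sum_kx_k=1+a.\tag{2}$$
Given $v_k$, the component of $v$ in the first space is uniform on a sphere. That is,
$$v_j=-av_k+\rho_k v_j'\quad(j\ne k),\qquad\rho_k^2=(1+a)(1-x_k),\tag{3}$$
where $v'$ is uniform on $\mathcal S_{N-1}$ and independent of $v_k$. In particular, for $N\ge4$ and $j\ne k$,
$$y_j=-ay_k+\sqrt{(1-a^2)(1-x_k)}\;Y,\tag{4}$$
where $Y$ has law $\nu_{N-1}$ and is independent of $y_k$.

Finally, let $P_kf=\mathbb E[f\mid v_k]$ and $Q_k=I-P_k$. These orthogonal projections commute with multiplication by functions of $v_k$.

## 3. A crude bound for every $N$

**Lemma 1.** *For all $N\ge2$, $\ \Delta_N\ge10^{-7}N^{-10}$.*

*Proof.* Let $f$ be normalized, and put $\delta=\max_{i<j}\|D_{ij}f\|\le1$.

**Step 1: $\delta\ge1/(24N^2)$.** Suppose that $u\in V$ has at least three nonzero entries. They sum to zero, so $u_i\cdot u_j<0$ for some $i,j$. Let $u_k$ be a third nonzero entry.

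The sphere with diameter $[u_i,u_j]$ encloses the origin, so it meets the plane $u_k^\perp$. Hence an $(i,j)$-collision makes $u_i\perp u_k$. The origin now lies on the sphere with diameter $[u_i,u_k]$, so an $(i,k)$-collision makes $u_i=0$. These two collisions reduce the number of nonzero entries.

Consequently, for every $u\ne0$ in $V$ there is a product $T$ of at most $2(N-2)$ collisions such that $Tu$ has exactly two nonzero entries, $w$ and $-w$. Write $s_u$ for the reflection of $V$ in $u^\perp$. Then $s_{Tu}$ is itself a collision: it reflects the relative velocity of that pair in $w^\perp$. So $s_u=T^{-1}s_{Tu}T$ is a product of at most $4N$ collisions. Every $U\in O(V)$ is a product of at most $\dim V\le3N$ reflections, hence of at most $12N^2$ collisions.

An $(i,j)$-collision $C$ leaves $E_{ij}f$ invariant, so $\|f-f\circ C\|\le2\delta$. By the triangle inequality, $\|f-f\circ U\|\le24N^2\delta$ for all $U\in O(V)$. The Haar average of $f\circ U$ is $\mathbb Ef=0$, so $1\le24N^2\delta$.

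**Step 2: inserting the rates.** Relabel so that $\delta=\|D_{12}f\|$. Put
$$\varepsilon=\frac{\delta}{4\sqrt N},\qquad\chi=\mathbf 1\{r_{12}<\varepsilon\},\qquad\chi_k=\mathbf 1\{r_{2k}\ge1\}.$$
Since $D_{12}$ commutes with $\chi$, and $\varepsilon^{-\alpha}\le\varepsilon^{-2}$,
$$\delta^2\le\varepsilon^{-2}h_{12}+\mathbb E[\chi f^2].$$
We have $\sum_kr_{2k}^2=N+N|v_2|^2$, so some $r_{2k}$ is at least $1$. Therefore $\chi\le\sum_{k\ge3}\chi\chi_k$.

Fix $k\ge3$ and suppose $\chi_k=1$. The averaging $E_{2k}$ keeps $v_1$ fixed and makes $v_2$ uniform on a sphere of area at least $\pi$. The points of this sphere within distance $\varepsilon$ of $v_1$ lie in a cap of chordal radius $2\varepsilon$, which has area $4\pi\varepsilon^2$. Thus $\chi_kE_{2k}\chi\le4\varepsilon^2$. Writing $f=D_{2k}f+E_{2k}f$, we obtain
$$\mathbb E[\chi\chi_kf^2]\le2h_{2k}+2\,\mathbb E\big[\chi_k(E_{2k}\chi)(E_{2k}f)^2\big]\le2h_{2k}+8\varepsilon^2 .$$
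Sum over $k\ge3$. Since $2\le\varepsilon^{-2}$ and $8N\varepsilon^2=\delta^2/2$, we get
$$\delta^2\le\varepsilon^{-2}\sum_{i<j}h_{ij}+\frac{\delta^2}2 .$$
By (1), $\mathcal E(f)\ge\delta^4/(16N^2)$. Step 1 and $16\cdot24^4<10^7$ finish the proof. ∎

## 4. Sums of one-particle functions

**Lemma 2.** *For $N\ge100$ and $\phi_1,\dots,\phi_N\in L^2(\nu_N)$,*
$$\operatorname{Var}\Big(\sum_k\phi_k(y_k)\Big)\le\Big(1+\frac{100}N\Big)\sum_k\operatorname{Var}\phi_k(y_k).$$

*Proof.* In this proof $\nu=\nu_N$, and norms are taken in $L^2(\nu)$. Let $K(\phi,\psi)=\mathbb E[\phi(y_1)\psi(y_2)]$. It suffices to show that
$$-a\|\phi\|^2\le K(\phi,\phi)\le\frac{80}{N^2}\|\phi\|^2\qquad\text{whenever }\int\phi\,d\nu=0.\tag{5}$$
Indeed, center each $\phi_k$ and let $\Phi=\sum_k\phi_k\in L^2(\nu)$. Then $\|\Phi\|^2\le N\sum_k\|\phi_k\|^2$, so (5) bounds the sum of the covariances:
$$\sum_{j\ne k}K(\phi_j,\phi_k)=K(\Phi,\Phi)-\sum_kK(\phi_k,\phi_k)\le\Big(\frac{80}N+a\Big)\sum_k\|\phi_k\|^2 .$$

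The lower bound in (5) is the inequality $\mathbb E(\sum_k\phi(y_k))^2\ge0$. We prove the upper bound.

**The two-particle density.** Put $q=p-\frac32$ and $s^2=(1-a^2)(1-|y|^2)$. By (4), the density of $y_2$ at $z$, given $y_1=y$, is $c_{N-1}s^{-2p}(s^2-|z+ay|^2)_+^q$. Expanding the square gives
$$s^2-|z+ay|^2=(1-|y|^2)(1-|z|^2)(1-Z),\qquad Z=\frac{a^2+2a\,y\cdot z+|y|^2|z|^2}{(1-|y|^2)(1-|z|^2)} .$$
So the density of $(y_1,y_2)$ with respect to $\nu\otimes\nu$ is
$$\kappa\,m(y)m(z)(1-Z)_+^q,\qquad m(y)=(1-|y|^2)^{-3/2},\qquad\kappa=\frac{c_{N-1}}{c_N}(1-a^2)^{-p}.$$
Since $q<p$, we have $c_{N-1}\le c_N$. Hence $\kappa\le(1-pa^2)^{-1}\le1.1$.

The numerator of $Z$ is the inner product of the vectors $(a,\sqrt{2a}\,y,|y|^2)$ and $(a,\sqrt{2a}\,z,|z|^2)$. Therefore *$Z$ is a positive semidefinite kernel*. The numerator also lies between $(a-|y||z|)^2$ and $(a+|y|^2)(a+|z|^2)$. In particular $Z\ge0$, so $1-qZ\le(1-Z)_+^q\le e^{-qZ}$. This gives
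$$(1-Z)_+^q=1-qZ+R,\qquad0\le R\le\tfrac12q^2Z^2 .\tag{6}$$

**The estimate.** Given $\phi$ with mean zero, choose a constant $t$ such that $\psi=\phi+t$ satisfies $\int\psi m\,d\nu=0$. Insert (6) into $K(\psi,\psi)$. All the integrals converge because $p>7$.

The term $1$ contributes zero, by the choice of $t$. The term $-qZ$ contributes at most zero, because $Z$ is positive semidefinite. For $R$, use the product bound on $Z$ and the Cauchy–Schwarz inequality. The result is
$$K(\psi,\psi)\le\eta\|\psi\|^2,\qquad\eta=\frac{\kappa q^2}2\;\mathbb E\,\frac{(a+x_1)^4}{(1-x_1)^7}.\tag{7}$$

The expectation is of order $N^{-4}$. Explicitly, $x_1$ has density proportional to $x^{1/2}(1-x)^p$, and $2p-12\ge2.8N$. So the beta integral gives
$$\mathbb E\,\frac{x_1^j}{(1-x_1)^7}=\prod_{i=0}^6\Big(1+\frac3{2p-2i}\Big)\prod_{i=0}^{j-1}\frac{2i+3}{2i+2p-9}\le1.1\,\frac{(2j+1)!!}{(2.8N)^j}.$$
Also $a\le3/(2.8N)$ and $\sum_{j=0}^4\binom4j3^{4-j}(2j+1)!!=3420$. The expectation in (7) is therefore at most $1.1\cdot3420/(2.8N)^4\le62/N^4$. Since $q\le3N/2$, we get $\eta\le80/N^2<1$.

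Now (7) reads $K(\phi,\phi)+t^2\le\eta(\|\phi\|^2+t^2)$, and (5) follows. ∎

## 5. The key estimate

Define
$$A(f)=\sum_k\|P_kf\|^2,\qquad B(f)=\sum_k\|x_kQ_kf\|^2=\sum_k\mathbb E\big[x_k^2\operatorname{Var}(f\mid v_k)\big].$$
For normalized $f$, each of these is at most $1+O(1/N)$. The induction needs their *sum* to be at most about $1$. This holds because $A$ detects only sums of one-particle functions, and $B$ is small on such sums.

**Lemma 3.** *For $N>100$ and normalized $f$, $\ A(f)+B(f)\le1+30/\sqrt N$.*

*Proof.* Write $A=A(f)$, $g=\sum_jP_jf$ and $\mu=1+100/N\le2$. Then $\langle f,g\rangle=A$, and Lemma 2 gives $\|g\|^2\le\mu A$. Hence $A^2\le\mu A$, so $A\le2$. Moreover,
$$\|f-g\|^2\le1-2A+\mu A\le\min\Big\{1,\ 1-A+\frac{200}N\Big\}.\tag{8}$$

Next we bound $B(g)$. In (4) we have
$$\mathbb E|Y|^4=\frac{15}{(3N-6)(3N-4)}\le\frac2{N^2}.$$
So, by Minkowski's inequality, for $j\ne k$,
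$$\mathbb E[x_k^2\mid v_j]\le\big(a+2^{1/4}N^{-1/2}\big)^4\le\frac3{N^2}.$$
Given $v_k$, the term $P_kf$ is constant. By (3), the rest of $g$ is a sum of one-particle functions on $\mathcal S_{N-1}$. Lemma 2 for $N-1$ particles therefore gives
$$\operatorname{Var}(g\mid v_k)\le2\sum_{j\ne k}\mathbb E\big[(P_jf)^2\mid v_k\big].$$
Multiply by $x_k^2$, take expectations and sum over $k$. Conditioning each resulting term on $v_j$, we find
$$B(g)\le2\sum_j\sum_{k\ne j}\mathbb E\big[x_k^2(P_jf)^2\big]\le\frac{6A}N\le\frac{12}N .$$

Finally, $\sqrt B$ is a seminorm, and (2) gives $B(F)\le\sum_k\|x_kF\|^2\le(1+a)\|F\|^2$ for every $F$. Since $\|f-g\|\le1$,
$$\sqrt{B(f)}\le\sqrt{1+a}\,\|f-g\|+\sqrt{\frac{12}N}\le\|f-g\|+\frac4{\sqrt N}.$$
Squaring and using (8),
$$B(f)\le1-A+\frac{216}N+\frac8{\sqrt N}\le1-A+\frac{30}{\sqrt N}.\qquad∎$$

## 6. Proof of the theorem

Let $N>100$, let $f$ be normalized, and put $\beta=\alpha/2\in[0,1]$.

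Condition on $v_k$. By (3), the collisions not involving $k$ act on $v'\in\mathcal S_{N-1}$ as the collisions of $N-1$ particles, and all relative speeds are multiplied by $\rho_k$. By (1) and the definition of $\Delta_{N-1}$,
$$\frac2{N-2}\sum_{\substack{i<j\\ i,j\ne k}}h_{ij}\ \ge\ \Delta_{N-1}\,\mathbb E\big[\rho_k^\alpha(Q_kf)^2\big].$$
Sum over $k$. Each pair occurs $N-2$ times, and we obtain the recursion of [6]:
$$\mathcal E(f)\ge\Delta_{N-1}\;a(1+a)^\beta\sum_k\mathbb E\big[(1-x_k)^\beta(Q_kf)^2\big].\tag{9}$$

As in [5, 6], we bound the weight below by a quadratic. For $0\le x<1$, convexity gives $(1-x)^{\beta-1}\ge1+(1-\beta)x$. Multiplying by $1-x$ yields
$$(1-x)^\beta\ge1-\beta x-x^2 .$$
Now $\sum_k\|Q_kf\|^2=N-A(f)$. By (2), $\sum_k\mathbb E[x_k(Q_kf)^2]\le\sum_k\mathbb E[x_kf^2]=1+a$. So Lemma 3 shows that the sum in (9) is at least
$$N-\beta(1+a)-A(f)-B(f)\ \ge\ N-1-\beta-\frac{31}{\sqrt N}.$$
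Also $(1+a)^\beta(1-\beta a)\ge(1+a)^\beta(1-a)^\beta\ge1-a^2$. Taking the infimum over $f$ in (9), we conclude that
$$\Delta_N\ge\Big(1-a^2-\frac{31a(1+a)}{\sqrt N}\Big)\Delta_{N-1}\ge\Big(1-\frac{32}{N^{3/2}}\Big)\Delta_{N-1}\qquad(N>100).$$

For $N>100$, the numbers $32N^{-3/2}$ are at most $0.032$, and their sum is at most $6.4$. Since $1-t\ge e^{-1.05t}$ on $[0,0.032]$,
$$\prod_{N>100}\Big(1-\frac{32}{N^{3/2}}\Big)\ge e^{-6.72}>10^{-3}.$$
Lemma 1 gives $\Delta_N\ge10^{-27}$ for $2\le N\le100$. Hence $\Delta_N\ge10^{-30}$ for all $N\ge2$. Together with the reduction to $b\equiv1$ in Section 2, this proves the theorem. ∎

## References

1. C. Baranger and C. Mouhot, *Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard potentials*, Rev. Mat. Iberoam. 21 (2005), 819–841.
2. P. Caputo, *Uniform Poincaré inequalities for unbounded conservative spin systems: the non-interacting case*, Stochastic Process. Appl. 106 (2003), 223–244.
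3. P. Caputo, *On the spectral gap of the Kac walk and other binary collision processes*, ALEA 4 (2008), 205–222.
4. E. A. Carlen, M. C. Carvalho and M. Loss, *Determination of the spectral gap for Kac's master equation and related stochastic evolution*, Acta Math. 191 (2003), 1–54.
5. E. A. Carlen, M. C. Carvalho and M. Loss, *Spectral gap for the Kac model with hard sphere collisions*, J. Funct. Anal. 266 (2014), 1787–1832.
6. E. A. Carlen, M. C. Carvalho and M. Loss, *Spectral gaps for reversible Markov processes with chaotic invariant measures: the Kac process with hard sphere collisions in three dimensions*, Ann. Probab. 48 (2020), 2807–2844. Section and theorem numbers refer to arXiv:1812.03874.
7. E. A. Carlen, J. S. Geronimo and M. Loss, *Determination of the spectral gap in the Kac model for physical momentum and energy conserving collisions*, SIAM J. Math. Anal. 40 (2008), 327–364.
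8. E. A. Carlen, G. Posta and I. P. Tóth, *Spectral gap for the stochastic exchange model*, arXiv:2504.13533 (2025).
9. P. Diaconis and L. Saloff-Coste, *Bounds for Kac's master equation*, Comm. Math. Phys. 209 (2000), 729–755.
10. E. Janvresse, *Spectral gap for Kac's model of Boltzmann equation*, Ann. Probab. 29 (2001), 288–304.
11. M. Kac, *Foundations of kinetic theory*, Proc. Third Berkeley Symp. Math. Statist. Probab., vol. 3 (1956), 171–197; and *Probability and Related Topics in Physical Sciences*, Interscience, 1959.
12. Y. Shalom, *Bounded generation and Kazhdan's property (T)*, Publ. Math. IHÉS 90 (1999), 145–168.
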